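\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\tin}{\mathrm{in}}

\title{Directed Vertex Cuts are Undirected Vertex Cuts:\\ A One-Lemma Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer, Jiang, Mukhopadhyay and Yingchareonthawornchai reduced the global,
all-pairs, single-source/sink and Steiner minimum vertex cut problems on a
weighted $n$-vertex directed graph to the same problems on a $2n$-vertex
undirected graph. We give a simpler proof of their theorem. If a cut is described
by its two sides instead of its separator, then the two graphs are seen to have
the same cuts, with weights that differ by a fixed constant. This takes a few
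lines to check and settles all the variants together.
\end{abstract}

\section{Introduction}

The vertex connectivity problem asks for the fewest vertices whose deletion
destroys the connectivity of an undirected graph, or the strong connectivity of a
directed one. Fast algorithms for the directed case have often needed an analysis
of their own, even when the undirected case was understood; see, for
example,~\cite{LNPSY25}. Fischer, Jiang, Mukhopadhyay and
Yingchareonthawornchai~\cite{FJMY26} showed that on dense graphs this is
avoidable.

\begin{theorem}[\cite{FJMY26}; informal version of Theorem~\ref{thm:main}]
\label{thm:informal}
Each of the global, all-pairs, single-source/sink and Steiner minimum vertex cut
problems on an $n$-vertex directed graph can be solved by one call to its
undirected counterpart on $2n$ vertices and $O(n^2)$ edges, with or without
vertex weights.
\end{theorem}

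They derive from it directed algorithms with $n^{2+o(1)}$ time
(via~\cite{LNPSY25}), with $n^{\omega+o(1)}$ work and $n^{o(1)}$ depth, where
$\omega$ is the matrix multiplication exponent (via~\cite{BJMY25}), and with
subcubic time for weighted graphs (via~\cite{CT25}). They also use it to reprove
a conditional lower bound of~\cite{HLSW23}. In independent work, Chuzhoy,
Mosenzon and Trabelsi~\cite{CMT26} obtained a faster weighted algorithm by
treating directed graphs directly.

In this note we prove Theorem~\ref{thm:informal} from a single short lemma.

\paragraph{Comparison to the original proof.}
The only earlier proof we know is that of~\cite{FJMY26}, which is elementary and
has seven auxiliary statements. After two structural propositions, it computes
the weight of a neighborhood in the undirected graph by splitting it into three
parts. It then compares the optima of the two graphs by four inequalities, two
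for global cuts and two for $(s,t)$-cuts. Each inequality uses minimality and
positive weights to identify a separator with a neighborhood. The remaining
variants are deduced from the $(s,t)$ case.

We never compute a neighborhood. A cut is a pair of nonempty sets $L,R$ such that
$L\times R$ consists of non-edges, and its weight is whatever $L$ and $R$ leave
uncovered. So we define the undirected graph by copying the \emph{non-edges} of
the directed one. The cuts of the two graphs then correspond bijectively, and
their weights are compared by one subtraction. No minimality, positivity or pair
of inequalities is needed, and the variants require no separate arguments.

\paragraph{Attribution.}
The undirected graph below is that of~\cite{FJMY26}, described through its
complement; it builds on vertex splitting~\cite{DF56}. The passage from
undirected to directed cuts is in their Propositions~3.2 and~3.3. They use the
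reverse passage for minimum cuts, and the last sentence of their proof records
the decoding map and its effect on weights. Our contribution is to see that this
map is a bijection on \emph{all} cuts, whose direct verification replaces the
rest of the analysis. Describing a directed cut by its two sides is also an old
idea: these are the one-way pairs of Frank and Jord\'an~\cite{FJ95}. Related
translations of directed connectivity into bipartite graphs and matrices appear
in~\cite{JDM62,Har75}. Our proof uses no outside results.

\section{Preliminaries}

A graph $G=(V,E,w)$ has vertex weights $w\colon V\to\mathbb{R}$, and
$w(X)=\sum_{v\in X}w(v)$. An undirected edge counts as an edge in both
directions. We say that $u$ \emph{misses} $v$ if $u\neq v$ and there is no edge
from $u$ to $v$.

\paragraph{Vertex cut.}
A \emph{cut} is a partition $(L,S,R)$ of $V$ whose \emph{sides} $L,R$ are
nonempty and which has no edge from $L$ to $R$. Its \emph{weight} is the weight
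of the \emph{separator} $S$, which may be empty. As the sides determine $S$, we
denote the cut by $(L,R)$. No vertex misses itself, so the definition can be
restated as follows: for nonempty $L,R\subseteq V$,
\begin{equation}\label{eq:cut}
(L,R)\text{ is a cut}\quad\Longleftrightarrow\quad
\text{every }u\in L\text{ misses every }v\in R,
\end{equation}
and the weight of this cut is $w(V)-w(L)-w(R)$. In an undirected graph we regard
$(L,R)$ and $(R,L)$ as the same cut.

\paragraph{Minimum vertex cut problems.}
Each problem asks for a feasible cut of least weight, or a report that no cut is
feasible. In the \emph{global} problem all cuts are feasible. The
\emph{$(s,t)$} problem requires $s\in L$ and $t\in R$, and the \emph{all-pairs}
problem asks to solve it for every $s,t$. The \emph{single-source} problem
requires $s\in L$, the \emph{single-sink} problem requires $t\in R$, and the
\emph{Steiner} problem requires both sides to meet a terminal set $T$. In an
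undirected graph, either side may play the role of $L$.

\section{The Reduction and Its Proof}

The following is Theorem~3.1 of~\cite{FJMY26},\footnote{Numbering follows the
arXiv version, whose statement has the names $G$ and $G'$ transposed in one
place. Weights there are positive integers.} with the cost of the reduction made
explicit.

\begin{theorem}\label{thm:main}
From a vertex-weighted directed graph $G=(V,E,w)$ on $n$ vertices one can build,
in $O(n^2)$ time, a vertex-weighted undirected graph $G'$ with $2n$ vertices and
$O(n^2)$ edges such that each of the global, all-pairs, single-source/sink and
Steiner problems in $G$ is solved by one call to the same problem in $G'$,
followed by $O(n)$ time per output cut. A terminal set $T$ becomes a terminal set
of size $2|T|$, and unit weights remain unit weights.
\end{theorem}

\paragraph{Construction.}
Give each $v\in V$ two copies $v_\tout$ and $v_\tin$, both of weight $w(v)$. For
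$X\subseteq V$, let $X_\tout$ and $X_\tin$ be the corresponding sets of copies.
To obtain $G'$, take the complete graph on $V_\tout\cup V_\tin$ and
\[
\text{delete the edge }\{u_\tout,v_\tin\}\text{ whenever $u$ misses $v$ in $G$.}
\]

\subsection{The Two Graphs Have the Same Cuts}

\begin{lemma}\label{lem:bijection}
The map $(L,R)\mapsto(L_\tout,R_\tin)$ is a bijection from the cuts of $G$ to the
cuts of $G'$, and it adds $w(V)$ to the weight of every cut.
\end{lemma}

\begin{proof}
In $G'$, a vertex misses only vertices of the other copy of $V$. So if one side
of a cut has a vertex in one copy, the opposite side lies in the other copy, and
in turn the whole first side lies in the first copy. Thus every cut of $G'$ can
be written uniquely as $(L_\tout,R_\tin)$ with nonempty $L,R\subseteq V$.

By construction, $u_\tout$ misses $v_\tin$ in $G'$ exactly when $u$ misses $v$ in
$G$. By~\eqref{eq:cut}, such a pair $(L_\tout,R_\tin)$ is therefore a cut of $G'$
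exactly when $(L,R)$ is a cut of $G$. The two cuts weigh $2w(V)-w(L)-w(R)$ and
$w(V)-w(L)-w(R)$, respectively.
\end{proof}

\subsection{All Variants at Once}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G'$ has $2n$ vertices, hence $O(n^2)$ edges, and takes $O(n^2)$ time
to build. In each row below, the two conditions say the same thing, and the one
on the right defines the undirected instance that we solve.
\begin{center}
\begin{tabular}{lll}
\toprule
Problem & Condition on $(L,R)$ in $G$ & Condition on $(L_\tout,R_\tin)$ in $G'$\\
\midrule
global & none & none\\
$(s,t)$ & $s\in L$ and $t\in R$ & one side contains $s_\tout$, the other $t_\tin$\\
single-source & $s\in L$ & some side contains $s_\tout$\\
single-sink & $t\in R$ & some side contains $t_\tin$\\
Steiner & both sides meet $T$ & both sides meet $T_\tout\cup T_\tin$\\
\bottomrule
\end{tabular}
\end{center}
So the bijection of Lemma~\ref{lem:bijection} matches the feasible cuts of the
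two instances. As it adds the same constant to all weights, it matches the
optimal cuts too. One all-pairs call on $G'$ covers all the pairs
$(s_\tout,t_\tin)$. Finally, from a returned separator $S'$ we read off
$L=\{v: v_\tout\notin S'\}$ and $R=\{v: v_\tin\notin S'\}$ in $O(n)$ time. If
only the optimal weight is returned, we subtract $w(V)$.
\end{proof}

\section{Concluding Remarks}

Lemma~\ref{lem:bijection} concerns every cut and preserves the sizes and weights
of both sides. Hence the same graph $G'$ also reduces counting minimum cuts, or
listing cuts in order of weight, to the undirected case. The graph is as dense as
before, however, so our proof does not address the question of~\cite{FJMY26}
whether directed vertex connectivity admits an almost-linear-time algorithm on
sparse graphs.

\end{document}
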